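\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tcolorbox,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\artanh}{artanh}
\newcommand{\id}{\mathbf{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Uacc}{U_{\rm acc}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\eqt}[1]{\stackrel{\text{#1}}{=}}
\newcommand{\leqt}[1]{\stackrel{\text{#1}}{\leq}}
\newcommand{\geqt}[1]{\stackrel{\text{#1}}{\geq}}
\allowdisplaybreaks

\begin{document}

\title{Umlaut information and list decoding over quantum channels}
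\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a classical channel, the zero-rate error exponent of list decoding tends to the umlaut information as the list size grows. The quantum version of this problem has been open, even for channels with classical inputs. We determine the large list limit. For every quantum channel, it is the regularised umlaut information that can be accessed by measuring the output. For classical-quantum channels we remove the regularisation, and obtain a single-letter formula in terms of matrix geometric means. The formula equals the quantum umlaut information for all channels with two inputs. It is strictly smaller for a qubit channel with three inputs, and in higher dimension it can be smaller by an arbitrarily large factor.
\end{abstract}

\section{Introduction}

A list decoder returns $L$ candidate messages, and fails only if the transmitted message is not among them. Let $E_L(0^+,\,\cdot\,)$ be the best exponential decay rate of its error probability when the communication rate vanishes. For a classical channel $V$ this exponent was computed by Blinovsky~\cite{Blinovsky} (see also~\cite{BondaschiDalai}), and Girardi et al.~\cite{Umlaut} identified its large list limit:
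\begin{equation}\label{eq:intro-classical}
E_\infty(V)\coloneqq\sup_{L\geq1}E_L(0^+,V)=\max_P\Big(-\log\sum_y\prod_xV(y|x)^{P(x)}\Big).
\end{equation}
The right-hand side is the umlaut information $U(V)$, which is also the zero-rate exponent of non-signalling--assisted coding. Classically, then, a long list is worth exactly as much as non-signalling assistance.

Half of this statement has been extended to a classical-quantum (CQ) channel $\WW:x\mapsto\rho_x$. The zero-rate exponent with activated non-signalling assistance is the quantum umlaut information~\cite{QUmlaut}, which for positive definite outputs reads
\begin{equation}\label{eq:intro-quantum}
U(\WW)=\max_P\Big(-\log\Tr\exp\Big(\sum_xP(x)\log\rho_x\Big)\Big).
\end{equation}
List decoding is posed as an open problem in~\cite{QUmlaut}, already for CQ channels, together with the conjecture that suitable multivariate fidelities should yield its exponents. The known exact results concern other regimes. Holevo and Dalai treated the zero-rate exponent for $L=1$~\cite{Holevo,Dalai}. Dalai, Girardi and Lami studied zero-error list codes for pure-state channels, and showed that large lists need not reach the rate at which the sphere-packing bound diverges~\cite{DGL}. For state exclusion, which is list decoding with $L+1$ messages, a converse of the form~\eqref{eq:intro-quantum} is proved in~\cite{JMMW}.

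In this work we determine $E_\infty$ for quantum channels. The starting point is that the umlaut information connects measurements and list decoders in both directions. By~\eqref{eq:intro-classical}, a measurement whose statistics have large umlaut information yields a good list decoder. Conversely, a good list decoder is itself such a measurement. What remains is to understand which geometric means of likelihoods a quantum measurement can produce.

\bigskip

\textbf{Overview of results.}\,--- For a quantum channel $\NN$, let $\Uacc(\NN)$ be the largest umlaut information of a classical channel obtained from $\NN$ by choosing input states and a measurement. Theorem~\ref{thm:operational} states that
\begin{equation}
E_\infty(\NN)=\lim_{n\to\infty}\frac1n\Uacc(\NN^{\otimes n}).
\end{equation}

Our main result removes this regularisation for CQ channels. A \emph{pattern} $\pi$ is a collection of disjoint subsets $I_1,\dots,I_k$ of the unit circle. Placing positive definite matrices $A_1,\dots,A_k$ on these subsets and taking a spectral factor produces a matrix $\Lambda_\pi(A_1,\dots,A_k)$, which is a weighted average of the $\log A_i$ when the $A_i$ commute. With $X_1,\dots,X_k$ independent and distributed according to $P$, set
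\begin{equation}
U_\pi(\WW,P)\coloneqq-\log\Tr\exp\big(\E\,\Lambda_\pi(\rho_{X_1},\dots,\rho_{X_k})\big).
\end{equation}
For positive definite outputs, Theorem~\ref{thm:formula} gives
\begin{equation}\label{eq:intro-formula}
E_\infty(\WW)=\inf_\lambda\max_P\sum_\pi\lambda_\pi\,U_\pi(\WW,P),
\end{equation}
where $\lambda$ ranges over finitely supported probability distributions on patterns. Singular outputs are recovered as a monotone limit. The formula is single-letter in the sense that it involves only matrices on one output system; the family of patterns is infinite.

The simplest pattern gives~\eqref{eq:intro-quantum}, so the question is whether the others matter. They do not when the channel has two inputs: in that case $E_\infty(\WW)=U(\WW)$, whether or not the outputs commute (Theorem~\ref{thm:binary}). In general they do. We exhibit three qubit states with $E_\infty(\WW)<U(\WW)$, and channels for which $E_\infty(\WW)/U(\WW)$ is arbitrarily small (Propositions~\ref{prop:qubit} and~\ref{prop:unbounded}). The direct quantum analogue of~\eqref{eq:intro-classical} is therefore false.

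Several ideas come from earlier work. That a test which rejects two states must also reject their geometric mean was observed by Mosonyi, Szil\'agyi and Weiner~\cite{MSW}. Frenkel, Mosonyi, Vrana and Weiner~\cite{FMVW} studied obstructions of this type systematically, and classified them for two operators. Our means arise from the Wiener--Masani factorisation~\cite{WM}, and are familiar from the complex interpolation of families of Hilbert spaces~\cite{CCRSW}. To prove that they are the only obstruction we use Poletsky's description of polynomial hulls~\cite{Poletsky}. The last step in the construction of our measurement is an operator version of the diagonal dominance argument of~\cite{DGL}.

Section~\ref{sec:prelims} collects notation and the results we quote. Section~\ref{sec:accessible} treats general quantum channels, and Section~\ref{sec:formula} proves~\eqref{eq:intro-formula}. The comparison with $U(\WW)$ is in Section~\ref{sec:comparison}, and open questions are in Section~\ref{sec:outlook}.

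\section{Notation and Preliminaries}\label{sec:prelims}

Alphabets are finite, Hilbert spaces are finite-dimensional, and logarithms are natural. We write $S(\tau)=-\Tr\tau\log\tau$ and $D(\tau\|A)=\Tr\tau(\log\tau-\log A)$. The operator, trace and Hilbert--Schmidt norms are $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. For commuting Hermitian operators, $\{A\leq B\}$ is the spectral projector on which the inequality holds. For a POVM $\Theta=(\Theta_y)_y$, the outcome distribution on $\tau$ is $\Theta(\tau)$.

\begin{lemma}[Gibbs variational principle]\label{lem:gibbs}
For Hermitian $H$, the minimum of $-S(\tau)-\Tr\tau H$ over states $\tau$ equals $-\log\Tr e^H$, and is attained at $\tau=e^H/\Tr e^H$. In particular, $H\mapsto-\log\Tr e^H$ is concave and $1$-Lipschitz in the operator norm.
\end{lemma}

\begin{description}
\item[Umlaut information.] For a classical channel $V$ and an input distribution $P$,
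\begin{equation}\label{eq:classical-U}
U(V,P)\coloneqq\min_Q\sum_xP(x)D\big(Q\|V(\cdot|x)\big)=-\log\sum_y\prod_xV(y|x)^{P(x)},
\end{equation}
with $0^0=1$. The quantity $U(V)\coloneqq\max_PU(V,P)=\min_Q\max_xD(Q\|V(\cdot|x))$ is additive under products of channels~\cite{Umlaut}. For a CQ channel, $U(\WW)\coloneqq\min_\tau\max_xD(\tau\|\rho_x)$. For positive definite outputs this agrees with~\eqref{eq:intro-quantum}, by the minimax theorem and Lemma~\ref{lem:gibbs}. We write $\rho_{x^n}=\rho_{x_1}\otimes\dots\otimes\rho_{x_n}$.

\item[List codes.] An $L$-list code with $M$ messages for a quantum channel $\NN$ consists of $M$ input states and a POVM on the output whose outcomes are subsets of $\{1,\dots,M\}$ of size at most $L$. An error occurs if the outcome does not contain the message, which is uniformly distributed. The least error probability is $\varepsilon_L(M,\NN)$, and
\begin{equation}
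E_L(0^+,\NN)\coloneqq\lim_{r\to0^+}\liminf_{n\to\infty}-\frac1n\log\varepsilon_L\big(L\lceil e^{rn}\rceil,\NN^{\otimes n}\big),\qquad E_\infty(\NN)\coloneqq\sup_{L\geq1}E_L(0^+,\NN).
\end{equation}

\item[Permutation symmetry.] Let $N_n\leq(n+1)^{d^2}$ be the dimension of the symmetric subspace of $(\C^d\otimes\C^d)^{\otimes n}$. Its projector is $N_n\int(\ket z\bra z)^{\otimes n}\dd z$, with $z$ uniform on the unit sphere. Let $\nu$ be the law of the marginal of $\ket z\bra z$ on $\C^d$, and let $\Omega_n\coloneqq\int\tau^{\otimes n}\dd\nu(\tau)$. Every permutation-invariant $X\geq0$ on $(\C^d)^{\otimes n}$ commutes with $\Omega_n$ and satisfies~\cite{CKR,Hayashi}
\begin{equation}\label{eq:universal}
X\leq N_n\Tr[X]\,\Omega_n .
\end{equation}
\end{description}

We rely on three further results. In the last two, $\mathbb D$ is the open unit disc, $\mathbb T$ is its boundary, and $|I|$ is the normalised length of $I\subseteq\mathbb T$.

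\begin{thm}[\cite{Umlaut}]\label{thm:classical}
Every classical channel $V$ satisfies $E_\infty(V)=U(V)$.
\end{thm}

\begin{thm}[Wiener--Masani~\cite{WM}]\label{thm:WM}
Let $w$ be a measurable function from $\mathbb T$ to positive definite matrices, with $w$ and $w^{-1}$ bounded. There is a holomorphic matrix function $F$ on $\mathbb D$, with $F$ and $F^{-1}$ bounded, whose boundary values satisfy $FF^\dagger=w$ almost everywhere.
\end{thm}

\begin{thm}[Poletsky~\cite{Poletsky}; see~\cite{LS} for this form]\label{thm:poletsky}
Let $K\subset\C^N$ be compact, and let $\mathbb B$ be an open ball containing $K$ and a point $a$. Suppose that $|f(a)|\leq\max_K|f|$ for all polynomials $f$. Then, for every open set $O\supset K$ and every $\eta>0$, there is a holomorphic map $z$ from a neighbourhood of $\overline{\mathbb D}$ to $\mathbb B$ with $z(0)=a$ and $|\{\zeta\in\mathbb T:z(\zeta)\notin O\}|<\eta$.
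\end{thm}

We also use the subharmonicity of the logarithm of a norm. For any norm and any bounded holomorphic vector-valued function $f$ on $\mathbb D$,
\begin{equation}\label{eq:jensen}
\log\|f(0)\|\leq\int_{\mathbb T}\log\|f\|.
\end{equation}

\section{Accessible umlaut information}\label{sec:accessible}

\subsection{Definition and basic properties}

\begin{Def}[Accessible umlaut information]
For a quantum channel $\NN$, let $\Uacc(\NN)$ be the supremum of $U(V)$ over the classical channels $V(y|x)=\Tr[\Theta_y\NN(\varphi_x)]$, where $(\varphi_x)_x$ is a finite family of states and $\Theta$ is a finite POVM. Let $\Uacc^\infty(\NN)\coloneqq\sup_n\frac1n\Uacc(\NN^{\otimes n})$.
\end{Def}

The same measurement has to serve all inputs here. This distinguishes $\Uacc$ from the measured umlaut information of~\cite{KJJ}, in which the measurement also has access to the input register.

\begin{prop}\label{prop:basic}
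The following properties hold.
\begin{enumerate}
\item[(1)] $\Uacc^\infty(\NN)=\lim_{n\to\infty}\frac1n\Uacc(\NN^{\otimes n})$.
\item[(2)] For a CQ channel $\WW$, the supremum in $\Uacc(\WW^{\otimes n})$ can be restricted to $V(y|x^n)=\Tr[\Theta_y\rho_{x^n}]$ with $x^n\in\XX^n$. Moreover, $\Uacc^\infty(\WW)\leq U(\WW)$.
\item[(3)] Let $\WW_t:x\mapsto(1-t)\rho_x+t\id/d$. Then $\Uacc^\infty(\WW_t)$ increases to $\Uacc^\infty(\WW)$ as $t\to0^+$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), additivity of the classical umlaut information makes $n\mapsto\Uacc(\NN^{\otimes n})$ superadditive, and Fekete's lemma applies.

For (2), a general input produces a mixture of the $\rho_{x^n}$. Since $D$ is convex in its second argument, adding such inputs does not increase $\min_Q\max_{x^n}D(Q\|V(\cdot|x^n))$. The choice $Q=\Theta(\tau^{\otimes n})$ and data processing give $U(V)\leq n\max_xD(\tau\|\rho_x)$ for every $\tau$.

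For (3), $\WW_t$ is a post-processing of $\WW_s$ when $0\leq s\leq t$, which gives monotonicity. For fixed $n$, $\Theta$ and $P$, the sum in~\eqref{eq:classical-U} is continuous in $t$, which gives convergence.
\end{proof}

\subsection{Operational interpretation in list decoding}

\begin{tcolorbox}[colback=gray!5,colframe=gray!50]
\begin{thm}[Large list exponent of a quantum channel]\label{thm:operational}
Every quantum channel $\NN$ satisfies
\begin{equation}
E_\infty(\NN)=\Uacc^\infty(\NN).
\end{equation}
Moreover, $\limsup_{n}-\frac1n\log\varepsilon_{L_n}(M_n,\NN^{\otimes n})\leq\Uacc^\infty(\NN)$ whenever $L_n/M_n\to0$.
\end{thm}
\end{tcolorbox}

\begin{proof}
\textbf{Lower bound.} Let $V$ be obtained from $\NN^{\otimes k}$ by preparation and measurement. A list code for $\lfloor n/k\rfloor$ uses of $V$ is a list code for $n$ uses of $\NN$. Hence $E_L(0^+,\NN)\geq\frac1kE_L(0^+,V)$, and Theorem~\ref{thm:classical} gives $E_\infty(\NN)\geq\frac1kU(V)$.

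\textbf{Upper bound.} Take an $L$-list code for $\NN^{\otimes n}$ with $M>2L$ messages and error probability $\varepsilon<1/2$. At least $M/2$ messages have error probability at most $2\varepsilon$. Let $\mathcal G$ be the set of these messages, and let $V$ be the classical channel from $m\in\mathcal G$ to the decoded list $\ell$. For any distribution $Q$ on lists,
\begin{equation}
\frac1{|\mathcal G|}\sum_{m\in\mathcal G}D\big(Q\|V(\cdot|m)\big)\geqt{(i)}\frac1{|\mathcal G|}\sum_{m\in\mathcal G}Q(m\notin\ell)\log\frac1{2\varepsilon}-\log2\geqt{(ii)}\Big(1-\frac{2L}M\Big)\log\frac1{2\varepsilon}-\log2 .
\end{equation}
Here (i) is data processing with respect to the event $m\notin\ell$, and (ii) holds because a list has at most $L$ elements. Minimising over $Q$, we find that the right-hand side is at most $U(V)\leq n\Uacc^\infty(\NN)$. This proves the second claim, and the second claim contains $E_L(0^+,\NN)\leq\Uacc^\infty(\NN)$.
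\end{proof}

\section{A single-letter formula for classical-quantum channels}\label{sec:formula}

\subsection{Pattern means and their basic properties}

\begin{Def}[Pattern mean]\label{def:mean}
A pattern with $k$ cells is a tuple $\pi=(I_1,\dots,I_k)$ of disjoint measurable subsets of $\mathbb T$ with $|\pi|\coloneqq\sum_i|I_i|>0$. Individual cells may be empty. Its weights are $\theta_i(\pi)\coloneqq|I_i|/|\pi|$. Given positive definite matrices $A_1,\dots,A_k$, let $w$ equal $A_i$ on $I_i$ and $\id$ on the rest of $\mathbb T$. With $F$ as in Theorem~\ref{thm:WM}, define
\begin{equation}
G_\pi(A_1,\dots,A_k)\coloneqq F(0)F(0)^\dagger,\qquad\Lambda_\pi(A_1,\dots,A_k)\coloneqq\frac1{|\pi|}\log G_\pi(A_1,\dots,A_k).
\end{equation}
\end{Def}

If $z$ is a bounded holomorphic matrix function with $zz^\dagger\leq w$ almost everywhere, then $F^{-1}z$ is a contraction on $\mathbb T$, and hence at $0$. This means that
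\begin{equation}\label{eq:maximal}
z(0)z(0)^\dagger\leq F(0)F(0)^\dagger .
\end{equation}
In particular, $G_\pi$ does not depend on the choice of $F$. We write $\pi_1$ for the pattern whose only cell is $\mathbb T$, and $\pi_2$ for the pattern made of two half circles.

\begin{lemma}\label{lem:means}
Pattern means have the following properties.
\begin{enumerate}
\item[(1)] $\Lambda_\pi$ is operator monotone in each argument, $\Lambda_\pi(\id,\dots,\id)=0$, and
\[
\Lambda_\pi(e^{t_1}A_1,\dots,e^{t_k}A_k)=\Lambda_\pi(A_1,\dots,A_k)+\sum_i\theta_i(\pi)t_i\,\id\qquad(t_i\in\R).
\]
\item[(2)] $G_\pi$ commutes with tensor products, direct sums and exterior powers. In particular, $\Lambda_\pi((A_i\otimes A_i')_i)=\Lambda_\pi((A_i)_i)\otimes\id+\id\otimes\Lambda_\pi((A_i')_i)$.
\item[(3)] For $G=G_\pi(A_1,\dots,A_k)$, every $T\geq0$ and every vector $v$,
\begin{align}
\Tr[TG]&\leq(\Tr T)^{1-|\pi|}\prod_i(\Tr[TA_i])^{|I_i|},\label{eq:holder}\\
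\langle v,G^{-1}v\rangle&\leq\|v\|^{2(1-|\pi|)}\prod_i\langle v,A_i^{-1}v\rangle^{|I_i|}.\label{eq:holder-inverse}
\end{align}
\item[(4)] $G_{\pi_1}(A)=A$, and $G_{\pi_2}(A,B)=A\#B\coloneqq A^{1/2}(A^{-1/2}BA^{-1/2})^{1/2}A^{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a bounded real function $t$ on $\mathbb T$, let $g_t$ be the holomorphic function whose real part is the Poisson integral of $t$, normalised by $g_t(0)=\int_{\mathbb T}t$.

In (1), monotonicity follows from~\eqref{eq:maximal} and the operator monotonicity of the logarithm. For the scaling rule, multiply $F$ by $e^{g_t/2}$, where $t=t_i$ on $I_i$ and $t=0$ elsewhere. For (2), apply the operation in question to the factors $F$. For (3), apply~\eqref{eq:jensen} to $T^{1/2}F$ with the Hilbert--Schmidt norm, and to $F^{-1}v$. For (4), take $F=A^{1/2}$ and $F=A^{1/2}(A^{-1/2}BA^{-1/2})^{g_t/2}$ respectively, with $t$ the indicator function of $I_2$.
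\end{proof}

By (1) and (2), $\Lambda_\pi=\sum_i\theta_i(\pi)\log A_i$ for commuting matrices. All patterns therefore give the same value in the next definition when the channel is classical.

\begin{Def}[Umlaut information along a pattern]
Let $\WW:x\mapsto\rho_x$ have positive definite outputs, let $P$ be a distribution on $\XX$, and let $\pi$ be a pattern with $k$ cells. With $X_1,\dots,X_k$ independent and distributed according to $P$, define
\begin{equation}
H_\pi(P)\coloneqq\E\,\Lambda_\pi(\rho_{X_1},\dots,\rho_{X_k}),\qquad U_\pi(\WW,P)\coloneqq-\log\Tr\exp H_\pi(P).
\end{equation}
\end{Def}

The function $P\mapsto U_\pi(\WW,P)$ is continuous, and $\max_PU_{\pi_1}(\WW,P)=U(\WW)$.

\subsection{The formula}

\begin{tcolorbox}[colback=gray!5,colframe=gray!50]
\begin{thm}[Large list exponent of a CQ channel]\label{thm:formula}
Let $\WW$ be a CQ channel with positive definite outputs. Then
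\begin{equation}\label{eq:formula}
E_\infty(\WW)=\sup_\mu\inf_\pi\int U_\pi(\WW,P)\,\dd\mu(P)=\inf_\lambda\max_P\sum_\pi\lambda_\pi U_\pi(\WW,P),
\end{equation}
where $\mu$ ranges over probability measures on the simplex of input distributions, and $\lambda$ over finitely supported probability distributions on patterns. For an arbitrary CQ channel, $E_\infty(\WW)=\lim_{t\to0^+}E_\infty(\WW_t)$.
\end{thm}
\end{tcolorbox}

The measure $\mu$ describes time sharing between input distributions. The theorem rests on two propositions, both for positive definite outputs.

\begin{prop}[Converse]\label{prop:converse}
$\Uacc^\infty(\WW)\leq\sup_\mu\inf_\pi\int U_\pi(\WW,P)\,\dd\mu(P)$.
\end{prop}

\begin{prop}[Achievability]\label{prop:achievability}
$\Uacc^\infty(\WW)\geq\inf_\pi\int U_\pi(\WW,P)\,\dd\mu(P)$ for every $\mu$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
The first equality follows from the two propositions and Theorem~\ref{thm:operational}. The map $(\mu,\lambda)\mapsto\sum_\pi\lambda_\pi\int U_\pi\,\dd\mu$ is affine in each variable and weakly continuous in $\mu$, and the set of measures $\mu$ is convex and weakly compact. The minimax theorem then gives the second equality. The last claim is Proposition~\ref{prop:basic}(3).
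\end{proof}

\subsection{Proof of the converse}

For positive definite states $\sigma_1,\dots,\sigma_k$, a pattern $\pi$ with $k$ cells and a state $\tau$, put
\begin{equation}\label{eq:cost}
\Delta_\pi(\tau)\coloneqq-S(\tau)-\Tr\big[\tau\,\Lambda_\pi(\sigma_1,\dots,\sigma_k)\big].
\end{equation}

\begin{lemma}[Data processing along a pattern]\label{lem:dpi}
Every finite POVM $\Theta$ satisfies
\begin{equation}
\sum_i\theta_i(\pi)\,D\big(\Theta(\tau)\|\Theta(\sigma_i)\big)\leq\Delta_\pi(\tau).
\end{equation}
In particular, $\Delta_\pi(\tau)\geq0$.
\end{lemma}

\begin{proof}
Let $D_i=D(\Theta(\tau)\|\Theta(\sigma_i))$ and $G=G_\pi(\sigma_1,\dots,\sigma_k)$, and fix $\delta>0$. Apply $\Theta$ to each of $n$ systems. Accept an outcome string if, for every $i$, its probability under $\sigma_i^{\otimes n}$ is at most $e^{-n(D_i-\delta)}$ times its probability under $\tau^{\otimes n}$. By the law of large numbers, the resulting test $T_n$ satisfies $\Tr[T_n\tau^{\otimes n}]\to1$. By construction, $\Tr[T_n\sigma_i^{\otimes n}]\leq e^{-n(D_i-\delta)}$.

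Let $\Pi_n$ be a typical projector of $\tau^{\otimes n}$, so that $\Tr[\Pi_n\tau^{\otimes n}]\to1$ and $\Tr\Pi_n\leq e^{n(S(\tau)+\delta)}$. The test $T_n'=T_n^{1/2}\Pi_nT_n^{1/2}$ obeys $T_n'\leq T_n$ and $\Tr T_n'\leq\Tr\Pi_n$. It also obeys $\Tr[T_n'\tau^{\otimes n}]\to1$, by the gentle measurement lemma. Hence
\begin{equation}
S(\tau)+\Tr[\tau\log G]\leqt{(i)}\liminf_{n\to\infty}\frac1n\log\Tr[T_n'G^{\otimes n}]\leqt{(ii)}(1-|\pi|)(S(\tau)+\delta)-|\pi|\sum_i\theta_i(\pi)(D_i-\delta).
\end{equation}
Step (i) is the weak converse of the quantum Stein lemma, applied to $\tau$ and $G/\Tr G$. Step (ii) uses Lemma~\ref{lem:means}(2) and~\eqref{eq:holder}. Let $\delta\to0$ and divide by $|\pi|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:converse}]
Fix $n$, a channel $V(y|x^n)=\Tr[\Theta_y\rho_{x^n}]$, and a distribution $P$ on $\XX^n$ with marginals $P_1,\dots,P_n$. Let $\pi$ have $k$ cells, and let $X^n_1,\dots,X^n_k$ be independent strings with law $P$. Take $\tau=\tau_1\otimes\dots\otimes\tau_n$ with $\tau_j\propto\exp H_\pi(P_j)$. Then
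\begin{equation}
\begin{aligned}
U(V,P)&\leqt{(i)}\E\sum_i\theta_i(\pi)\,D\big(\Theta(\tau)\|\Theta(\rho_{X_i^n})\big)\\
&\leqt{(ii)}-S(\tau)-\Tr\big[\tau\,\E\,\Lambda_\pi(\rho_{X^n_1},\dots,\rho_{X^n_k})\big]\\
&\eqt{(iii)}\sum_{j=1}^n\big(-S(\tau_j)-\Tr[\tau_jH_\pi(P_j)]\big)\eqt{(iv)}\sum_{j=1}^nU_\pi(\WW,P_j).
\end{aligned}
\end{equation}
In (i) we chose $Q=\Theta(\tau)$ in~\eqref{eq:classical-U}, and (ii) is Lemma~\ref{lem:dpi}. Step (iii) uses Lemma~\ref{lem:means}(2) and the fact that the $j$-th letters of the $k$ strings are independent with law $P_j$. Step (iv) is Lemma~\ref{lem:gibbs}. The empirical measure $\mu$ of $P_1,\dots,P_n$ does not depend on $\pi$, so $U(V,P)\leq n\inf_\pi\int U_\pi\,\dd\mu$. Proposition~\ref{prop:basic}(2) concludes the proof.
\end{proof}

\subsection{Proof of achievability}

We need two auxiliary estimates, which are proved in Appendix~\ref{app}.

\begin{lemma}[Concentration]\label{lem:concentration}
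For $d\geq1$ and $\kappa\geq1$ there is $c>0$ with the following property. Let $A>0$ act on $(\C^d)^{\otimes n}$. Suppose that for each $j$ there is $B_j>0$, acting as the identity on the $j$-th factor, with $B_j\leq A\leq\kappa B_j$. Put $a(\tau)=\frac1n\Tr[\tau^{\otimes n}\log A]$. Then, for all states $\tau,\tau'$ and all $\delta\in(0,1]$,
\begin{equation}\label{eq:lipschitz}
|a(\tau)-a(\tau')|\leq\|\tau-\tau'\|_1\log\kappa,
\end{equation}
and each of the four projectors
\[
\{A>e^{n(a(\tau)+\delta)}\},\quad\{A<e^{n(a(\tau)-\delta)}\},\quad\{\tau^{\otimes n}>e^{-n(S(\tau)-\delta)}\},\quad\{\tau^{\otimes n}<e^{-n(S(\tau)+\delta)}\}
\]
has probability at most $e^{-cn\delta^2}$ in the state $\tau^{\otimes n}$.
\end{lemma}

\begin{lemma}[Operators and polynomials]\label{lem:polynomial}
Let $X$ be a permutation-invariant operator on $(\C^d)^{\otimes n}$, and let $f(z)=\Tr[X^\dagger z^{\otimes n}]$ for $d\times d$ matrices $z$. Then
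\begin{equation}
\|X\|_2\leq\sqrt{N_n}\max_{\|z\|_2=1}|f(z)|,\qquad\|X\|_1\leq\sqrt{N_n}\max_{z\text{ unitary}}|f(z)|.
\end{equation}
\end{lemma}

For the next two lemmas, fix positive definite states $\sigma_1,\dots,\sigma_M$ on $\C^d$, and define $\Delta_\pi$ by~\eqref{eq:cost}. We call $\beta\in\R^M$ \emph{admissible for $\tau$} if
\begin{equation}\label{eq:admissible}
\sum_{m=1}^M\theta_m(\pi)\beta_m\leq\Delta_\pi(\tau)\qquad\text{for all patterns $\pi$ with $M$ cells}.
\end{equation}
Consider the operators
\begin{equation}
A_n(\beta)\coloneqq\sum_{m=1}^Me^{n\beta_m}\sigma_m^{\otimes n}.
\end{equation}
They satisfy the hypothesis of Lemma~\ref{lem:concentration} with $\kappa=\max_m\|\sigma_m^{-1}\|$, for all $n$ and $\beta$. Indeed, $B_j$ is obtained by replacing the $j$-th factor of every term with $\id/\kappa$.

The first lemma shows that patterns are the only obstruction to distinguishing $\tau$ from all the $\sigma_m$ at once.

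\begin{lemma}\label{lem:hull}
If $\beta$ is admissible for $\tau$, then $\limsup_{n\to\infty}\frac1n\Tr[\tau^{\otimes n}\log A_n(\beta)]\leq-S(\tau)$.
\end{lemma}

\begin{proof}
In the space of $d\times d$ matrices, consider
\begin{equation}
K_0=\{z:\|z\|_2\leq1\},\qquad K_m=\{z:zz^\dagger\leq e^{\beta_m}\sigma_m\},\qquad K=\bigcup_{m=0}^MK_m .
\end{equation}
Each $K_m$ is a compact convex neighbourhood of $0$. Fix $\gamma>0$, let $z_\gamma=e^{\gamma/2}\tau^{1/2}$, and choose $R$ such that the open Hilbert--Schmidt ball of radius $R$ around $0$ contains $K$ and $z_\gamma$.

\textbf{Step 1: a polynomial separates $z_\gamma$ from $K$.} Suppose not, and let $\eta>0$. The set $e^{\eta/2}K$ contains an open neighbourhood of $K$. By Theorem~\ref{thm:poletsky}, there is a holomorphic $z$ with $z(0)=z_\gamma$ and $\|z\|_2<R$, such that $z(\zeta)\in e^{\eta/2}K$ on $\mathbb T$ outside a set of measure less than $\eta$. For $m\geq1$, let $I_m$ be the set of $\zeta\in\mathbb T$ for which $m$ is the least index in $\{0,\dots,M\}$ with $z(\zeta)\in e^{\eta/2}K_m$. Put $\pi=(I_1,\dots,I_M)$. Let $F$ be the factor that defines $G=G_\pi(e^{\beta_1}\sigma_1,\dots,e^{\beta_M}\sigma_M)$. If $|\pi|=0$, take $F=G=\id$.

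Let $Y=F^{-1}z$ have singular values $s_1\geq s_2\geq\cdots$. Let $t_1\geq\dots\geq t_q$ be the non-zero eigenvalues of $\tau$, with $t_{q+1}=0$, and set
\begin{equation}
\phi\coloneqq\sum_{i=1}^qt_i\log s_i^2=\sum_{r=1}^q(t_r-t_{r+1})\log\|\wedge^rY\|^2 .
\end{equation}
By~\eqref{eq:jensen}, $\phi(0)\leq\int_{\mathbb T}\phi$. Almost everywhere on $I_m$ we have $YY^\dagger\leq e^\eta\id$, so $\phi\leq\eta$. On the rest of $\mathbb T$ the matrix $F$ is unitary, so Gibbs' inequality gives $\phi\leq-S(\tau)+\log\|z\|_2^2$. There $\log\|z\|_2^2\leq\eta$, except on a set of measure less than $\eta$. Hence
\begin{equation}\label{eq:phi-upper}
\phi(0)\leq-(1-|\pi|)S(\tau)+\eta(1+2\log R).
\end{equation}

At the centre, $Y(0)^\dagger Y(0)=e^\gamma\tau^{1/2}G^{-1}\tau^{1/2}$. Let $\Pi_r$ project onto the span of the first $r$ eigenvectors of $\tau$, and let $\det_r$ be the determinant of the compression to this span. Then
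\begin{equation}
\|\wedge^rY(0)\|^2\geqt{(i)}e^{r\gamma}\,t_1\cdots t_r\,{\det}_r(G^{-1})\geqt{(ii)}e^{r\gamma}\,t_1\cdots t_r\exp\big(-\Tr[\Pi_r\log G]\big).
\end{equation}
Step (i) is Cauchy interlacing. For (ii), apply $\langle v,G^{-1}v\rangle\geq\exp(-\langle v,(\log G)v\rangle)$ to an orthonormal eigenbasis of the compression. Since $\sum_r(t_r-t_{r+1})\Pi_r=\tau$, it follows that $\phi(0)\geq\gamma-S(\tau)-\Tr[\tau\log G]$. Together with~\eqref{eq:phi-upper}, this gives
\begin{equation}
\gamma-\eta(1+2\log R)\leq|\pi|S(\tau)+\Tr[\tau\log G].
\end{equation}
The right-hand side vanishes if $|\pi|=0$. Otherwise it equals $|\pi|\big(\sum_m\theta_m(\pi)\beta_m-\Delta_\pi(\tau)\big)$ by Lemma~\ref{lem:means}(1), which is at most $0$ by admissibility. For small $\eta$ this is a contradiction.

\textbf{Step 2: from the polynomial to an operator.} Let $p$ be a polynomial with $\max_K|p|\leq1<|p(z_\gamma)|$. The set $K$ is invariant under multiplication by phases, so every homogeneous component of a power $p^N$ is bounded by $1$ on $K$. There are only $O(N)$ components, so for large $N$ one of them exceeds $1$ in modulus at $z_\gamma$. We may therefore assume that $p$ is homogeneous, of some degree $l\geq1$. The polynomial
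\[
f_n(z)=p(z)^{\lfloor n/l\rfloor}\big(\Tr[\tau^{1/2}z]\big)^{n-l\lfloor n/l\rfloor}
\]
is homogeneous of degree $n$. It satisfies $\max_K|f_n|\leq R^l$ and $|f_n(\tau^{1/2})|\geq e^{-n\gamma/2}$.

Write $f_n(z)=\Tr[X^\dagger z^{\otimes n}]$ with $X$ permutation invariant, and abbreviate $A=A_n(\beta)$. For unitary $z$, the matrix $(e^{\beta_m}\sigma_m)^{1/2}z$ lies in $K_m$. Applying Lemma~\ref{lem:polynomial} to $X$ and to $X_m\coloneqq(e^{n\beta_m}\sigma_m^{\otimes n})^{1/2}X$, we get
\begin{equation}
\|X\|_2\leq R^l\sqrt{N_n},\qquad\|A^{1/2}X\|_1\leq\sum_m\|X_m\|_1\leq MR^l\sqrt{N_n}.
\end{equation}
Here we used that $A^{1/2}X$ has the same singular values as the column matrix with blocks $X_m$.

\textbf{Step 3: conclusion.} Fix $\delta\in(0,1]$, and take $\gamma<\min\{\delta,c\delta^2\}$ in the previous steps. Put
\[
a_n=\tfrac1n\Tr[\tau^{\otimes n}\log A],\quad Z=(\tau^{1/2})^{\otimes n},\quad\Pi=\{A\geq e^{n(a_n-\delta)}\},\quad\Pi'=\{\tau^{\otimes n}\leq e^{-n(S(\tau)-\delta)}\}.
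\]
Lemma~\ref{lem:concentration} gives $\|Z-\Pi Z\Pi'\|_2\leq2e^{-cn\delta^2/2}$. For large $n$, therefore,
\begin{equation}
\tfrac12e^{-n\gamma/2}\leq\big|\Tr[X^\dagger\Pi Z\Pi']\big|\leq\|A^{1/2}X\|_1\,\|A^{-1/2}\Pi\|\,\|Z\Pi'\|\leq MR^l\sqrt{N_n}\;e^{-n(a_n+S(\tau)-2\delta)/2}.
\end{equation}
Thus $\limsup_na_n\leq-S(\tau)+3\delta$, and $\delta$ is arbitrary.
\end{proof}

The second lemma combines the tests for different $\tau$ into one measurement. The POVM has to be normalised exactly, since an error in the normalisation could be far larger than the probabilities that we want to control. Indexing the outcomes by pairs of tests makes this possible.

\begin{lemma}\label{lem:gluing}
Suppose that an admissible vector $\beta(\tau)$ is given for every state $\tau$, and let $\delta\in(0,1]$. There are states $\tau_1,\dots,\tau_q$ such that, for all large $n$, some POVM $(\Theta_{ab})_{a,b=1}^q$ on $(\C^d)^{\otimes n}$ satisfies
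\begin{equation}
\Tr[\Theta_{ab}\,\sigma_m^{\otimes n}]\leq2e^{6n\delta}\exp\big(-n\min\{\beta_m(\tau_a),\beta_m(\tau_b)\}\big)\qquad\text{for all }a,b,m.
\end{equation}
\end{lemma}

\begin{proof}
Partition the state space into measurable sets $C_1,\dots,C_q$, with points $\tau_a\in C_a$, such that $|S(\tau)-S(\tau_a)|\leq\delta$ and $\|\tau-\tau_a\|_1\log\kappa\leq\delta$ for all $\tau\in C_a$. The operator $A_a\coloneqq A_n(\beta(\tau_a))$ commutes with $\Omega_n$. Define the permutation-invariant projector
\begin{equation}
T_a\coloneqq\{A_a\leq e^{6n\delta}\Omega_n\}.
\end{equation}
Since $\Tr[T_aA_a]\leq e^{6n\delta}$, we have
\begin{equation}\label{eq:reject}
\Tr[T_a\sigma_m^{\otimes n}]\leq e^{6n\delta}e^{-n\beta_m(\tau_a)}.
\end{equation}

We claim that $T_a$ accepts every $\tau\in C_a$. By Lemma~\ref{lem:hull} and~\eqref{eq:lipschitz}, for large $n$ and uniformly in $\tau\in C_a$, it holds that $\frac1n\Tr[\tau^{\otimes n}\log A_a]\leq-S(\tau)+3\delta$. Moreover, for large $n$,
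\begin{equation}
\begin{aligned}
\id-T_a&\leq\{A_a>e^{n(-S(\tau)+4\delta)}\}+\{\Omega_n<e^{-n(S(\tau)+2\delta)}\}\\
&\leq\{A_a>e^{n(-S(\tau)+4\delta)}\}+\{\tau^{\otimes n}<e^{-n(S(\tau)+\delta)}\},
\end{aligned}
\end{equation}
where the second line uses~\eqref{eq:universal} for $X=\tau^{\otimes n}$. Lemma~\ref{lem:concentration} now gives $\Tr[(\id-T_a)\tau^{\otimes n}]\leq2e^{-cn\delta^2}$.

Next, consider the POVM
\begin{equation}
R_a\coloneqq\Omega_n^{-1/2}\Big(\int_{C_a}\tau^{\otimes n}\dd\nu(\tau)\Big)\Omega_n^{-1/2},\qquad\sum_aR_a=\id .
\end{equation}
Apply~\eqref{eq:universal} to $X=(\id-T_a)\big(\int_{C_a}\tau^{\otimes n}\dd\nu\big)(\id-T_a)$. As $T_a$ commutes with $\Omega_n$, this yields
\begin{equation}
\|(\id-T_a)R_a(\id-T_a)\|\leq2N_ne^{-cn\delta^2}\longrightarrow0 .
\end{equation}
The contractions $Y_a\coloneqq T_aR_a^{1/2}$ thus obey $\|Y_a-R_a^{1/2}\|\to0$, and $\Sigma\coloneqq\sum_aY_aY_a^\dagger$ obeys $\|\Sigma-\id\|\to0$.

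It remains to correct the normalisation. Let $Z_{ab}\coloneqq Y_a^\dagger(\Sigma^{-2}-\Sigma^{-1})Y_b$. Then $Z_{ba}=Z_{ab}^\dagger$ and $\sum_{a,b}Y_aZ_{ab}Y_b^\dagger=\id-\Sigma$, and $\|Z_{ab}\|\leq1/q$ for large $n$. Define
\begin{equation}
\Theta_{ab}\coloneqq\frac1{2q}\big(Y_aY_a^\dagger+Y_bY_b^\dagger\big)+\frac12\big(Y_aZ_{ab}Y_b^\dagger+Y_bZ_{ab}^\dagger Y_a^\dagger\big).
\end{equation}
These operators sum to $\Sigma+(\id-\Sigma)=\id$. By the Cauchy--Schwarz inequality, the second bracket lies between $\pm\|Z_{ab}\|(Y_aY_a^\dagger+Y_bY_b^\dagger)$. Therefore
\begin{equation}
0\leq\Theta_{ab}\leq Y_aY_a^\dagger+Y_bY_b^\dagger\leq T_a+T_b ,
\end{equation}
and~\eqref{eq:reject} concludes the proof.
\end{proof}

Each outcome in Lemma~\ref{lem:gluing} achieves only the smaller of two exponents. We now choose codewords for which almost all exponents are close to a common value, so that this costs nothing in the limit.

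\begin{proof}[Proof of Proposition~\ref{prop:achievability}]
Let $u=\inf_\pi\int U_\pi\,\dd\mu$. We may assume $u>0$. Fix $0<\eta<\frac12\min\{1,u\}$, and choose $b\geq1$ with $\rho_x\geq e^{-b}\id$ for all $x$. With $d$ the output dimension, choose $M$ so large that $b\sqrt{d/(\eta M)}\leq\eta$.

\textbf{Step 1: the codewords.} Choose strings $x^{(1)},\dots,x^{(J)}\in\XX^M$ whose empirical distribution is within $\eta/b$ of $\int P^{\times M}\dd\mu(P)$ in the $\ell_1$ norm. These are the columns of a code of length $J$, with output states
\begin{equation}
\sigma_m\coloneqq\rho_{x^{(1)}_m}\otimes\dots\otimes\rho_{x^{(J)}_m},\qquad m=1,\dots,M.
\end{equation}
From now on $\Delta_\pi$ refers to these states. Put $E\coloneqq J(u-2\eta)>0$.

Call a finitely supported distribution $\lambda$ on patterns with $M$ cells \emph{diffuse} if $\bar\theta_m\coloneqq\sum_\pi\lambda_\pi\theta_m(\pi)\leq1/(\eta M)$ for all $m$. We claim that
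\begin{equation}\label{eq:diffuse}
\sum_\pi\lambda_\pi\Delta_\pi(\tau)\geq E\qquad\text{for all diffuse $\lambda$ and all states $\tau$}.
\end{equation}
To see this, let $\bar\Lambda(x^M)=\sum_\pi\lambda_\pi\Lambda_\pi(\rho_{x_1},\dots,\rho_{x_M})$ and $f(x^M)=-\log\Tr\exp\bar\Lambda(x^M)$. By Lemma~\ref{lem:means}(1), we have $-b\id\leq\bar\Lambda\leq0$; since also $\log d\leq b$, this gives $|f|\leq b$. By the same lemma, changing $x_m$ changes $\bar\Lambda$ by at most $b\bar\theta_m$ in the operator norm. For $X^M\sim P^{\times M}$, the Efron--Stein inequality applied to the matrix entries gives
\[
\E\|\bar\Lambda-\E\bar\Lambda\|_2^2\leq db^2\sum_m\bar\theta_m^2\leq\eta^2 .
\]
The Lipschitz property and the concavity in Lemma~\ref{lem:gibbs} now imply
\begin{equation}\label{eq:averaging}
\E f(X^M)\geq-\log\Tr\exp\Big(\sum_\pi\lambda_\pi H_\pi(P)\Big)-\eta\geq\sum_\pi\lambda_\pi U_\pi(\WW,P)-\eta .
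\end{equation}
Consequently,
\begin{equation}
\sum_\pi\lambda_\pi\Delta_\pi(\tau)\geqt{(i)}\sum_{j=1}^Jf(x^{(j)})\geqt{(ii)}J\Big(\int\E_{P^{\times M}}[f]\,\dd\mu(P)-\eta\Big)\geqt{(iii)}E .
\end{equation}
Step (i) uses Lemmas~\ref{lem:gibbs} and~\ref{lem:means}(2), step (ii) uses the choice of columns, and step (iii) is~\eqref{eq:averaging}. This proves~\eqref{eq:diffuse}.

\textbf{Step 2: the exponents.} We show that every state $\tau$ has an admissible vector $\beta$ with
\begin{equation}\label{eq:flat}
\beta_m\leq E\quad\text{for all }m,\qquad\frac1M\sum_m\beta_m\geq(1-\eta)E .
\end{equation}
The set defined by~\eqref{eq:flat} is compact. If it contained no admissible vector, finitely many of the constraints~\eqref{eq:admissible} would already exclude all of it. Maximise $\frac1M\sum_m\beta_m$ subject to these constraints and to $\beta_m\leq E$. This linear program is feasible, because $\beta=0$ is allowed by Lemma~\ref{lem:dpi}, and its value is less than $(1-\eta)E$. By duality there are $y_\pi\geq0$ and $v_m\geq0$ with
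\begin{equation}
\sum_\pi y_\pi\theta_m(\pi)+v_m=\frac1M\quad\text{for all }m,\qquad\sum_\pi y_\pi\Delta_\pi(\tau)+E\sum_mv_m<(1-\eta)E .
\end{equation}
Let $y=\sum_\pi y_\pi$. Summing the first relation over $m$ gives $\sum_mv_m=1-y$, so the second becomes $\sum_\pi y_\pi\Delta_\pi(\tau)<(y-\eta)E$. Since $\Delta_\pi\geq0$, we get $y>\eta$. Then $\lambda_\pi=y_\pi/y$ is diffuse and violates~\eqref{eq:diffuse}, a contradiction.

\textbf{Step 3: the measurement.} Apply Lemma~\ref{lem:gluing}, in dimension $d^J$, to the vectors from Step~2. For $s,t\leq E$ we have $\min\{s,t\}\geq s+t-E$, so
\begin{equation}
\frac1M\sum_m\min\{\beta_m(\tau_a),\beta_m(\tau_b)\}\geq(1-2\eta)E\qquad\text{for all }a,b.
\end{equation}
The classical channel $V(a,b|m)=\Tr[\Theta_{ab}\sigma_m^{\otimes n}]$ is obtained from $nJ$ uses of $\WW$. Evaluating~\eqref{eq:classical-U} on the uniform input gives
\begin{equation}
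nJ\,\Uacc^\infty(\WW)\geq-\log\sum_{a,b}\prod_mV(a,b|m)^{1/M}\geq n(1-2\eta)E-6n\delta-\log(2q^2).
\end{equation}
Letting $n\to\infty$ and then $\delta\to0$, we obtain $\Uacc^\infty(\WW)\geq(1-2\eta)(u-2\eta)$. Finally, let $\eta\to0$.
\end{proof}

\section{Comparison with the quantum umlaut information}\label{sec:comparison}

\subsection{Channels with two inputs}

\begin{tcolorbox}[colback=gray!5,colframe=gray!50]
\begin{thm}[Achievability of the quantum umlaut information]\label{thm:binary}
Every CQ channel with two inputs satisfies $E_\infty(\WW)=U(\WW)$. The same holds for a CQ channel with positive definite outputs if the maximum in~\eqref{eq:intro-quantum} is attained by a distribution supported on two letters.
\end{thm}
\end{tcolorbox}

The proof uses the following lemma. It is related to Furuta's inequality for the chaotic order~\cite{FFK}, and we pass from it to traces by the exterior power technique of~\cite{AndoHiai}.

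\begin{lemma}\label{lem:two}
Let $A_0,A_1>0$ and $p\in(0,1)$, and let $X_1,\dots,X_k$ be independent bits with mean $p$. For every pattern $\pi$ with $k$ cells, the largest eigenvalues satisfy
\begin{equation}
\lambda_{\max}\big(\E\,\Lambda_\pi(A_{X_1},\dots,A_{X_k})\big)\leq\lambda_{\max}\big(p\log A_1+(1-p)\log A_0\big).
\end{equation}
\end{lemma}

\begin{proof}
We can rescale $A_0$ and $A_1$ by a common factor. It thus suffices to show that $p\log A_1+(1-p)\log A_0<0$ implies $\E\Lambda_\pi\leq0$. Set
\[
H_+=\frac{\log A_1}{1-p},\qquad H_-=-\frac{\log A_0}{p},\qquad N(t)=\begin{cases}e^{tH_+}&t\geq0,\\ e^{tH_-}&t\leq0.\end{cases}
\]
The assumption says that $H_+<H_-$. Hence $\log N(t)\leq tH_-$ for all $t$. Also, $N(t)^{-1}\geq e^{-tH_-}$ for all $t$ near $0$, because $e^{-tH_+}-e^{-tH_-}=t(H_--H_+)+O(t^2)$.

Fix bits $x_1,\dots,x_k$. Let $t(\zeta)$ be the harmonic function on $\mathbb D$ with boundary values $x_i-p$ on $I_i$ and $0$ elsewhere, and let $g$ be holomorphic with real part $t$. The function $w$ in Definition~\ref{def:mean} is then $N(t(\zeta))$. For a vector $v$, consider
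\begin{equation}
\psi(\zeta)\coloneqq\big\langle F(\zeta)v,\,N(t(\zeta))^{-1}F(\zeta)v\big\rangle,\qquad\psi_\pm(\zeta)\coloneqq\big\|e^{-g(\zeta)H_\pm/2}F(\zeta)v\big\|^2 .
\end{equation}
The functions $\psi_\pm$ are subharmonic. We have $\psi=\psi_+$ where $t\geq0$, and $\psi=\psi_-$ where $t\leq0$. Near a point with $t=0$ we have $\psi\geq\psi_-$, with equality at that point. The continuous function $\psi$ therefore has the local sub-mean value property everywhere, so it is subharmonic.

The function $\psi$ is bounded, and its boundary values equal $\|v\|^2$ almost everywhere. Thus $\psi(0)\leq\|v\|^2$ for all $v$, which means that $G_\pi(A_{x_1},\dots,A_{x_k})\leq N(t(0))$. Taking logarithms,
\begin{equation}
\log G_\pi(A_{x_1},\dots,A_{x_k})\leq t(0)H_-=\sum_i|I_i|(x_i-p)\,H_- .
\end{equation}
The right-hand side has expectation zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
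Theorem~\ref{thm:operational} and Proposition~\ref{prop:basic}(2) give $E_\infty(\WW)\leq U(\WW)$. For the other inequality, first let the outputs be positive definite and let the optimal $P$ be supported on $\{0,1\}$. We may assume that $U(\WW)>0$, so that $p=P(1)\in(0,1)$.

Apply Lemma~\ref{lem:two} to $A_x=\wedge^r\rho_x$. The matrix $\log\wedge^rA$ depends linearly on $\log A$, and this linear map sends a Hermitian matrix $H$ to one whose largest eigenvalue is the sum of the $r$ largest eigenvalues of $H$. Using Lemma~\ref{lem:means}(2) and varying $r$, we find that the spectrum of $H_\pi(P)$ is weakly majorised by that of $p\log\rho_1+(1-p)\log\rho_0$. Since the exponential is increasing and convex, $U_\pi(\WW,P)\geq U_{\pi_1}(\WW,P)=U(\WW)$ for every $\pi$. Now take for $\mu$ the point mass at $P$ in Theorem~\ref{thm:formula}.

For an arbitrary channel with two inputs, this gives $E_\infty(\WW)=\lim_{t\to0^+}U(\WW_t)$. The limit is at least $U(\WW)$, because $\min_\tau\max_xD(\tau\|\rho_x)$ is lower semicontinuous in the outputs.
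\end{proof}

\subsection{Examples}

\textbf{Three qubit states.} Let $h>0$, let $\vec\sigma$ be the vector of Pauli matrices, and for $x\in\{0,+,-\}$ let
\begin{equation}\label{eq:qubit}
\rho_x=\frac{\exp(h\,n_x\cdot\vec\sigma)}{2\cosh h},\qquad n_0=(-1,0,0),\qquad n_\pm=\Big(\frac19,\pm\frac{\sqrt{80}}9,0\Big).
\end{equation}

\begin{prop}[Strict gap]\label{prop:qubit}
For every $h>0$, the channel~\eqref{eq:qubit} satisfies $E_\infty(\WW)<U(\WW)=\log\cosh h$.
\end{prop}

\begin{proof}
A direct computation gives
\[
U_{\pi_1}(\WW,P)=\log\cosh h-\log\cosh\Big(h\Big|\sum_xP(x)n_x\Big|\Big).
\]
This is at most $\log\cosh h$, with equality only at $P^*=(\frac1{10},\frac9{20},\frac9{20})$.

For positive $2\times2$ matrices of determinant one, $A\#B=(A+B)/\sqrt{\det(A+B)}$~\cite[Chapter~4]{Bhatia}. Put $r=\tanh h$, $\varphi(c)=\artanh(rc)/c$ and $c_{xx'}=|n_x+n_{x'}|/2$. Then
\begin{equation}
\log(\rho_x\#\rho_{x'})=-\log(2\cosh h)\,\id+\varphi(c_{xx'})\,\frac{n_x+n_{x'}}2\cdot\vec\sigma .
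\end{equation}
It follows that $U_{\pi_2}(\WW,P)=\log\cosh h-\log\cosh|v(P)|$, where
\[
v(P)=\sum_xP(x)w_xn_x,\qquad w_x=\sum_{x'}P(x')\varphi(c_{xx'}).
\]
We have $c_{xx}=1$, $c_{0\pm}=\frac23$ and $c_{+-}=\frac19$. At $P^*$ this gives $w_+=w_-$ and $|v(P^*)|=\frac1{10}|w_+-w_0|$, with
\begin{equation}
w_+-w_0=\tfrac7{20}\varphi(1)+\tfrac9{20}\varphi\big(\tfrac19\big)-\tfrac45\varphi\big(\tfrac23\big)=\sum_{j\geq0}\frac{r^{2j+1}}{2j+1}\Big(\frac7{20}+\frac9{20}\,\frac1{81^{j}}-\frac45\Big(\frac49\Big)^j\Big).
\end{equation}
The bracket vanishes for $j=0,1$ and is positive for $j\geq2$, so $v(P^*)\neq0$. The continuous function $\frac12(U_{\pi_1}+U_{\pi_2})$ is thus less than $\log\cosh h$ on the whole simplex. Its maximum bounds $E_\infty(\WW)$ by Theorem~\ref{thm:formula}.
\end{proof}

\bigskip

\textbf{An unbounded gap.} Patterns with many cells can lower the exponent by much more.

\begin{prop}\label{prop:unbounded}
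For every $\epsilon>0$ there is a CQ channel with positive definite outputs such that $E_\infty(\WW)<\epsilon\,U(\WW)$.
\end{prop}

\begin{proof}
Fix $k\geq2$, and let $N=2k^3$ and $\XX=\mathbb Z_N$. The output space is a direct sum of blocks, one for each $T\subseteq\XX$ with $|T|\leq k^3$. Let $d$ be its dimension. Each block has an orthonormal basis made of $\ket*$ and $\ket x$, $x\in\XX$. Put $\ket{\phi_x}=\ket*+\ket x$, and define $\Gamma_x$ on block $T$ by
\begin{equation}
\Gamma_x=\begin{cases}\ket{\phi_x}\bra{\phi_x}+N\ket{x+1}\bra{x+1}&x\notin T,\\ N\ket{x+1}\bra{x+1}&x\in T.\end{cases}
\end{equation}
For $h>0$, let $\rho_x=e^{-h\Gamma_x}/\Tr e^{-h\Gamma_x}$. Since $\Gamma_x\geq0$ has a kernel, the denominator lies in $[1,d]$.

\emph{Lower bound on $U$.} For $v=a\ket*+\sum_xb_x\ket x$ in block $T$, the inequality $|a+b_x|^2\geq\frac12|a|^2-|b_x|^2$ gives
\begin{equation}
\frac1N\sum_x\langle v,\Gamma_xv\rangle=\frac1N\sum_{x\notin T}|a+b_x|^2+\sum_x|b_x|^2\geq\frac14\|v\|^2 .
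\end{equation}
The uniform input in~\eqref{eq:intro-quantum} therefore yields $U(\WW)\geq h/4-\log d$.

\emph{Upper bound on $E_\infty$.} Let $\pi$ divide $\mathbb T$ into $k$ equal arcs. Given any $P$, we work in the block $T=\{x:P(x)>k^{-3}\}$. Let $X_1,\dots,X_k$ be independent with law $P$, and let $G=G_\pi(\rho_{X_1},\dots,\rho_{X_k})$. Lemma~\ref{lem:gibbs} with $\tau=\ket*\bra*$, followed by Jensen's inequality, gives
\begin{equation}
U_\pi(\WW,P)\leq-\E\,\bra*\log G\ket*\leq\E\log\bra*G^{-1}\ket* .
\end{equation}
By~\eqref{eq:holder-inverse}, every vector $v$ satisfies
\begin{equation}\label{eq:example-holder}
\langle v,G^{-1}v\rangle\leq d\prod_{i=1}^k\langle v,e^{h\Gamma_{X_i}}v\rangle^{1/k}.
\end{equation}
On the orthogonal complement of $\ket{x+1}$ in the block we have $\Gamma_x\leq2$. Hence $\bra*G^{-1}\ket*\leq de^{2h}$ for every sample.

Call the sample good if there is no pair $i\neq j$ with $X_i\notin T$ and $X_i\in\{X_j,X_j+1\}$. Letters outside $T$ have probability at most $k^{-3}$, so the sample is good with probability at least $1-2/k$. For a good sample, let $\mathcal Y=\{X_1,\dots,X_k\}\setminus T$ and $v_0=\ket*-\sum_{y\in\mathcal Y}\ket y$. Every $\Gamma_{X_i}$ annihilates $v_0$. For $y\in\mathcal Y$, the vector $\ket y$ is annihilated by all the $\Gamma_{X_i}$ except the single one with $X_i=y$. By~\eqref{eq:example-holder},
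\[
\langle v_0,G^{-1}v_0\rangle\leq d(k+1),\qquad\bra yG^{-1}\ket y\leq de^{2h/k}.
\]
Since $\ket*=v_0+\sum_{y\in\mathcal Y}\ket y$, the triangle inequality gives $\bra*G^{-1}\ket*\leq4k^2d\,e^{2h/k}$.

Averaging over good and bad samples, and using Theorem~\ref{thm:formula}, we obtain
\begin{equation}
E_\infty(\WW)\leq\max_PU_\pi(\WW,P)\leq\frac{6h}k+\log(4k^2d).
\end{equation}
The dimension $d$ does not depend on $h$, so $\limsup_{h\to\infty}E_\infty(\WW)/U(\WW)\leq24/k$. Choose $k>24/\epsilon$.
\end{proof}

\section{Outlook}\label{sec:outlook}

Long lists and non-signalling assistance, which give the same zero-rate exponent classically, are different resources for quantum channels. The reason is that a list decoder has to reject most codewords simultaneously, and hence all their geometric means. It would be useful to have a finite criterion for the equality $E_\infty(\WW)=U(\WW)$, and to know how many cells are needed to approximate~\eqref{eq:formula} to a given accuracy.

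We have not determined $E_L(0^+,\WW)$ for a fixed $L\geq2$. Our measurement uses pairs of tests, which is harmless only when the list size is large. We also leave open whether $E_\infty$ is additive for CQ channels. Each $U_\pi$ is additive, but the worst patterns for two channels need not coincide. Finally, we do not know whether the regularisation in Theorem~\ref{thm:operational} can be removed for channels with quantum inputs.

\appendix

\section{Auxiliary proofs}\label{app}

The hypothesis of Lemma~\ref{lem:concentration} makes $\log A$ a Lipschitz observable in the sense of~\cite{DMTL}. Related concentration inequalities appear in~\cite{DMTL,DR}. We prove the form that we need by an argument of Herbst type.

\begin{proof}[Proof of Lemma~\ref{lem:concentration}]
Operator monotonicity gives $\|\log A-\log B_j\|\leq\log\kappa$. Hence every Hermitian $X$ whose partial trace over the $j$-th factor vanishes satisfies
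\begin{equation}\label{eq:one-site}
|\Tr[X\log A]|\leq\|X\|_1\log\kappa .
\end{equation}
Replacing $\tau$ by $\tau'$ one factor at a time proves~\eqref{eq:lipschitz}.

Let $\ket z$ purify $\tau$, and regard each factor together with its purifying system as one site. For real $s$ with $|s|\leq\frac12$, put
\[
\psi_s=\frac{A^s\ket z^{\otimes n}}{\|A^s\ket z^{\otimes n}\|},\qquad f(s)=\log\Tr[\tau^{\otimes n}A^{2s}].
\]
Then $f(0)=0$ and $f'(s)=2\langle\psi_s,(\log A)\psi_s\rangle$.

The function $\xi\mapsto B_j^\xi A^{-\xi}$ is entire. Its norm is at most $\sqrt\kappa$ for $|\mathrm{Re}\,\xi|\leq\frac12$, because imaginary powers are unitary and $x\mapsto x^\alpha$ is operator monotone for $\alpha\in[0,1]$. The Schwarz lemma gives
\[
\|\id-B_j^sA^{-s}\|\leq\epsilon_s\coloneqq4\sqrt\kappa\,|s|.
\]
Let $Q_j=\id-\ket z\bra z$ act on site $j$. Since $Q_jB_j^s\ket z^{\otimes n}=0$, we have $Q_j\psi_s=Q_j(\id-B_j^sA^{-s})\psi_s$, and so $\|Q_j\psi_s\|\leq\epsilon_s$.

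Let $\mathcal R_j$ be the channel that resets site $j$ to $\ket z$, and let $\omega=\ket{\psi_s}\bra{\psi_s}$. The operator $(\id-Q_j)\omega(\id-Q_j)$ is fixed by $\mathcal R_j$ and lies within $2\epsilon_s$ of $\omega$ in trace norm. Thus $\|\omega-\mathcal R_j(\omega)\|_1\leq4\epsilon_s$. Now reset the sites one after another. The $j$-th step changes the state by $\mathcal R_1\cdots\mathcal R_{j-1}(\omega-\mathcal R_j(\omega))$, which has trace norm at most $4\epsilon_s$ and vanishing partial trace over site $j$. By~\eqref{eq:one-site},
\[
|f'(s)-f'(0)|\leq8n\epsilon_s\log\kappa .
\]
Integrating, and setting $t=2s$ and $C=1+4\sqrt\kappa\log\kappa$, we obtain
\begin{equation}
\log\Tr[\tau^{\otimes n}A^t]\leq n\,t\,a(\tau)+Cnt^2\qquad(|t|\leq1).
\end{equation}
Markov's inequality with $t=\pm\delta/(2C)$ bounds the probabilities of the first two projectors by $e^{-n\delta^2/(4C)}$.

For the last two projectors, consider $t\mapsto\log\Tr\tau^{1-t}$. This function vanishes at $0$, and its derivative there is $S(\tau)$. On $[-\frac12,\frac12]$ its second derivative is at most $d^{3/2}\max_{0<x\leq1}\sqrt x\,(\log x)^2$, for every $\tau$. Markov's inequality applies in the same way.
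\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:polynomial}]
With the Hilbert--Schmidt inner product, $X$ is a vector in the symmetric subspace of $(\C^d\otimes\C^d)^{\otimes n}$. Hence $\|X\|_2^2=N_n\int|f(z)|^2\dd z$, which gives the first bound.

By Schur--Weyl duality, $X=\bigoplus_\alpha X_\alpha\otimes\id_{m_\alpha}$ and $z^{\otimes n}=\bigoplus_\alpha D_\alpha(z)\otimes\id_{m_\alpha}$ for unitary $z$. Here the $D_\alpha$ are inequivalent irreducible representations of the unitary group, and their dimensions satisfy $\sum_\alpha d_\alpha^2=N_n$. Schur orthogonality shows that the Haar average of $|f|^2$ equals $\sum_\alpha m_\alpha^2\|X_\alpha\|_2^2/d_\alpha$. By the Cauchy--Schwarz inequality,
\begin{equation}
\|X\|_1\leq\sum_\alpha m_\alpha\sqrt{d_\alpha}\,\|X_\alpha\|_2\leq\Big(\sum_\alpha d_\alpha^2\Big)^{1/2}\Big(\sum_\alpha\frac{m_\alpha^2\|X_\alpha\|_2^2}{d_\alpha}\Big)^{1/2}\leq\sqrt{N_n}\max_{z\text{ unitary}}|f(z)| ,
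\end{equation}
which is the second bound.
\end{proof}

\end{document}
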